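\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\K{{\mathcal K}}
\def\J{{\mathcal J}}
\def\ep{\varepsilon}

\begin{document}

\title[Optimal R\'enyi entropy power inequality]
{The optimal R\'enyi entropy power inequality \\ and the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the R\'enyi entropy power inequality for sums of
arbitrarily many independent random vectors in $\R^d$. The result covers the
orders $1<r\le 2$ in every dimension, and all orders $r>1$ when $d\ge 20$. The
constant is approached in the central limit theorem for generalized Gaussian
summands. For $r\le 2$, the R\'enyi entropies of these normalized sums are
non-increasing from the first step on.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X$ be a random vector in $\R^d$ with density $p$. Its R\'enyi entropy
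power of order $1<r\le\infty$ is
$$
N_r(X)=\|p\|_r^{-2r'/d},\qquad \frac1r+\frac1{r'}=1 .
$$
We set $N_r(X)=0$ if $X$ has no density in $L^r$. This functional is homogeneous
of degree 2 and non-increasing in $r$, and it does not decrease when an
independent summand is added to $X$.

Let $S_n=X_1+\dots+X_n$ be a sum of independent random vectors. In the limit
case $r=1$, the Shannon--Stam inequality states that
$N_1(S_n)\ge\sum N_1(X_k)$. This is false for $r>1$, but Bobkov and Chistyakov
[B-C2] proved that
\begin{equation}\tag{1.1}
N_r(S_n)\ \ge\ c\,\sum_{k=1}^n N_r(X_k)\qquad (n=1,2,\dots)
\end{equation}
with $c=\frac1e\,r^{1/(r-1)}$. Ram and Sason [R-S] improved the constant for
each fixed $n$, with the same limit as $n\to\infty$. Other forms of the
inequality are given in [B-M1], [Li], [Ri].

The best constant in (1.1) is known for $r=\infty$. It equals $1/2$ for $d=1$
([B-C1]) and $\Gamma(1+\frac d2)^{2/d}/(1+\frac d2)$ for $d\ge2$ ([M-M-X]; see
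[B-R-T] for stability). These results rest on a reduction to uniform
distributions on balls and on the slicing theorems of Ball [Ba] and Brzezinski
[Br]. To our knowledge, the best constant has not been found for any finite
$r>1$ in any dimension.

For finite $r$, the natural substitute for the ball is the generalized Gaussian
vector $Y_r$, whose density is proportional to
$$
\big(d+2r'-|x|^2\big)_+^{1/(r-1)} .
$$
It has identity covariance matrix and maximizes $N_r$ under this constraint
([C-H-V], [L-Y-Z]). For $r=\infty$ it is uniform on a ball. Wang and Madiman
[W-M] conjectured that, for prescribed values $N_r(X_k)$, dilates of $Y_r$
minimize $N_r(S_n)$. Jaye, Livshyts, Paouris and Pivovarov [J-L-P-P] showed that
this fails already for $r=n=2$, $d=1$. The minimizers solve a nonlinear integral
equation, for which no explicit solution is known.

The central limit theorem gives an upper bound on the constant. Let the $X_k$ be
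independent copies of $Y_r$, put $Z_n=S_n/\sqrt n$, and let $Z$ be a standard
normal vector. On the line, the results of Bobkov and Marsiglietti [B-M2] show
that $N_r(Z_n)$ converges to $N_r(Z)$ and is eventually decreasing. Hence $c$
cannot exceed $N_r(Z)/N_r(Y_r)$. In dimension $d$ this ratio equals
\begin{equation}\tag{1.2}
c_{r,d}\,=\,\frac{N_r(Z)}{N_r(Y_r)}\,=\,\frac1e\,r^{\frac1{r-1}}\,
\bigg(\frac{\Theta(r'+d/2)}{\Theta(r')}\bigg)^{2/d},
\qquad \Theta(x)=\frac{\Gamma(x+1)\,e^x}{x^x}.
\end{equation}
Our main result is that this bound is exact.

\vskip4mm
{\bf Theorem 1.1.} {\sl Let $1<r\le2$ and $d\ge1$, or let $2<r\le\infty$ and
$d\ge20$. Then, for every $n$ and all independent random vectors
$X_1,\dots,X_n$ in $\R^d$,
\begin{equation}\tag{1.3}
N_r(X_1+\dots+X_n)\ \ge\ c_{r,d}\,\sum_{k=1}^n N_r(X_k).
\end{equation}
The constant is best possible, even for identically distributed summands.}

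\vskip4mm
No moment, symmetry or convexity assumption is made. Thus the prediction of Wang
and Madiman, although false for two summands, gives the correct constant as
$n\to\infty$. For example,
$$
c_{2,1}=\frac{36\pi}{125}=0.9047\ldots,\qquad c_{2,2}=\frac89,
$$
while the previous constant for $r=2$ was $2/e=0.7357\ldots$ As $r\to1$,
$$
c_{r,d}=1-\frac{d+2}{8}\,(r-1)^2+O\big((r-1)^3\big).
$$
So the loss relative to Shannon's inequality is quadratic in $r-1$, whereas it
is linear in [B-C2]. Letting $d\to\infty$ in (1.2), one recovers the constant of
[B-C2].

Some restriction on $(r,d)$ is necessary. For two independent variables uniform
on $(0,1)$, the ratio $N_r(S_2)/(N_r(X_1)+N_r(X_2))$ tends to $1/2$ as
$r\to\infty$, while $c_{r,1}\to\pi/6>1/2$. Hence (1.3) fails on the line for
large $r$. We expect it to hold for all $r>1$ when $d\ge2$, but we do not
determine the best constant in the range $2<r<\infty$, $d\le19$.

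For $r\le2$ we prove a stronger bound, which depends on the number of summands.

\vskip4mm
{\bf Theorem 1.2.} {\sl Let $1<r\le2$, $d\ge1$, and define $r_n$ by
$r_n'=nr'$. Then $(1.3)$ holds with the larger constant $c_{r,d}/c_{r_n,d}$.}

\vskip4mm
This is the constant $N_r(Z)/N_{r_n}(Z)$ of [R-S] multiplied by
$N_{r_n}(Y_{r_n})/N_r(Y_r)$, a factor greater than 1 for $n\ge2$.

The method also gives, for the extremal sequence, a version of the monotonicity
theorem of [B-M2] that is valid for all $n$. Its direction is opposite to that
for the Shannon entropy [A-B-B-N].

\vskip4mm
{\bf Theorem 1.3.} {\sl Let $1<r\le2$, $d\ge1$, and let the $X_k$ be
independent copies of $Y_r$. Then $N_r(Z_{n+1})\le N_r(Z_n)$ for all $n\ge1$.}

\vskip4mm
The proof for $r\le2$ does not identify the minimizers. We show instead that the
extremal functions of a smoothed problem are convex in $|x|^2$. They are easily
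seen to be convex in $\cosh(t|x|)$ for large $t$, and a convolution inequality
(Section 4) allows us to move $t$ down to zero (Section 5). Once this convexity
is known, a Chebyshev-type inequality (Section 3) reduces the problem to the
sharp Young inequality, with no loss in the central limit regime. Orders $r>2$
are treated by applying the same Chebyshev-type inequality to characteristic
functions. The sections are as follows.

\vskip3mm
1. Introduction

2. Constants and preliminary reductions

3. A Chebyshev-type inequality

4. Classes of functions closed under convolution

5. Convexity of extremal functions

6. Proof of Theorem 1.2

7. Monotonicity. Proof of Theorem 1.3

8. Characteristic functions (the case $2<r\le\infty$)

\section{{\bf Constants and Preliminary Reductions}}

\noindent
Throughout, $a=d/2$ and $\beta=r'$, and $\varphi_\ep$ is the density of
$\sqrt\ep\,Z$. It is convenient to index entropy powers by the conjugate
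exponent. For $\sigma\ge1$, put $U(\sigma)=N_{\sigma'}(Z)$ and
$V(\sigma)=N_{\sigma'}(Y_{\sigma'})$. Gaussian and beta integrals give, with
$\Theta(0)=1$,
\begin{equation}\tag{2.1}
U(\sigma)=2\pi\Big(\frac{\sigma}{\sigma-1}\Big)^{\sigma-1}
=2\pi e\,\frac{\Theta(\sigma-1)}{\Theta(\sigma)},
\end{equation}
\begin{equation}\tag{2.2}
V(\sigma)^a=\sigma^{-\sigma}\int_{\R^d}
\Big(\sigma+a-\frac{|x|^2}2\Big)_+^\sigma\,dx
=(2\pi e)^a\,\frac{\Theta(\sigma)}{\Theta(\sigma+a)} .
\end{equation}
In particular, $c_{r,d}=U(\beta)/V(\beta)$ is given by (1.2). By Binet's formula,
$$
L(x):=(\log\Theta)'(x)=\int_0^\infty e^{-xt}\Big(\frac1t-\frac1{e^t-1}\Big)dt,
$$
where the expression in parentheses lies between $0$ and $1/2$. Hence $U$ and
$V$ are increasing, and
\begin{equation}\tag{2.3}
\Theta(\sigma+a)\le\Theta(\sigma)\,\sqrt{1+a/\sigma}.
\end{equation}
Moreover, the function
\begin{equation}\tag{2.4}
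F(\sigma)=\log\frac{V(\sigma)}{U(\sigma)}
=\int_0^1\big(L(\sigma-y)-L(\sigma+ay)\big)\,dy
\end{equation}
is the Laplace transform of a positive function. It is therefore positive,
decreasing and convex.

The optimality claim in Theorem 1.1 is immediate. The norm $\|p\|_r$ is the
supremum of $\int gp$ over continuous compactly supported $g$ with
$\|g\|_\beta\le1$, so it is lower semicontinuous under weak convergence of
distributions. For independent copies of $Y_r$, the central limit theorem thus
gives $\limsup N_r(Z_n)\le N_r(Z)$, and (1.1) forces $c\le c_{r,d}$.

In proving the inequalities, we may discard the summands with $N_r(X_k)=0$,
since the constant $c_{r,d}\,e^{F(n\beta)}$ of Theorem 1.2 decreases with $n$.
The case $n=1$ is trivial. After a dilation, we may thus assume that $n\ge2$ and
that the $X_k$ have densities $p_k$ with
\begin{equation}\tag{2.5}
N_r(X_k)=\lambda_kV(\beta),\qquad \lambda_k>0,\qquad
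\lambda_1+\dots+\lambda_n=1 .
\end{equation}
Then (1.3) reads $N_r(S_n)\ge U(\beta)$. We put $\sigma_k=\beta/\lambda_k$.

Two classical results will be used. The rearrangement inequality ([B-L-L],
[W-M]) states that the $L^r$-norm of a convolution of non-negative functions
does not decrease when all factors are replaced by their radial non-increasing
rearrangements. The sharp Young inequality ([Be], [B-L]) states that
\begin{equation}\tag{2.6}
\|f_1*\dots*f_n\|_r\ \le\ U(\beta)^{-a/\beta}\,\prod_{k=1}^n
\big(\lambda_kU(\sigma_k)\big)^{a/\sigma_k}\,\|f_k\|_{\sigma_k'},
\end{equation}
with equality for $f_k=\varphi_{\lambda_k}$.

\section{{\bf A Chebyshev-type Inequality}}

\noindent
The generalized Gaussians enter the proof through the next lemma. Its proof is a
two-crossing argument of a classical type, cf.\ [K-N].

\vskip4mm
{\bf Lemma 3.1.} {\sl Let $G(x)=\psi(|x|^2)$, where $\psi\ge0$ is continuous and
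convex on $[0,\infty)$ and tends to zero at infinity. Let $1\le\beta<\sigma$,
$\lambda=\beta/\sigma$, and $s,M>0$. If
$\|G\|_\sigma\le M\,(sV(\sigma))^{a/\sigma}$, then
$$
\big\|\big(G-(1-\lambda)M\big)_+\big\|_\beta\ \le\
\lambda M\,(sV(\beta))^{a/\beta}.
$$
Consequently, for every $f\ge0$, with $r=\beta'$,
\begin{equation}\tag{3.1}
\int f\,\max\{G,(1-\lambda)M\}\ \le\
M\Big[(1-\lambda)\|f\|_1+\lambda\,(sV(\beta))^{a/\beta}\,\|f\|_r\Big].
\end{equation}}

{\bf Proof.} The second claim follows from the first by H\"older's inequality.
Multiplying $G$ by a constant, we may assume that $M=\sigma$. With
$\mu=\sigma-\beta$, it is then enough to show that
\begin{equation}\tag{3.2}
\int(G-\mu)_+^\beta\ \le\ K\int G^\sigma,\qquad
K=\frac{\beta^\beta\,V(\beta)^a}{\sigma^\sigma\,V(\sigma)^a}.
\end{equation}

First let $G=(\alpha-b|x|^2)_+$ with $\alpha,b>0$. The ratio of the two
integrals in (3.2) is a constant multiple of
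$(\alpha-\mu)_+^{\beta+a}\alpha^{-\sigma-a}$ and does not depend on $b$. It is
largest at $\alpha=\sigma+a$, where it equals $K$ by (2.2).

In general, let $u(y)=\min\{v\ge0:\psi(v)\le y\}$ for $y>0$. This function is
convex and non-increasing, and it vanishes for large $y$. The volume of
$\{G>y\}$ is proportional to $u(y)^a$, so (3.2) means that
$$
\int_0^\infty u(y)^a\,k(y)\,dy\ge0,\qquad
k(y)=K\sigma y^{\sigma-1}-\beta(y-\mu)^{\beta-1}1_{\{y>\mu\}}.
$$
The function $(y-\mu)^{\beta-1}y^{1-\sigma}$ is unimodal on $(\mu,\infty)$ and
tends to zero. Hence there are $\mu\le y_1<y_2<\infty$ such that $k\le0$ on
$(y_1,y_2)$ and $k\ge0$ elsewhere. If $u(y_1)=0$, we are done. Otherwise, the
affine function $l$ that agrees with $u$ at $y_1$ and $y_2$ is strictly
decreasing. By convexity, $u\le l_+$ on $(y_1,y_2)$ and $u\ge l_+$ elsewhere.
Therefore $\int u^ak\ge\int l_+^ak$. The last integral corresponds to a function
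$(\alpha-b|x|^2)_+$, so it is non-negative. \qed

\section{{\bf Classes of Functions Closed under Convolution}}

\noindent
For a smooth radial function $f$ on $\R^d$, viewed as an even function of
$\rho=|x|$, and for $t\ge0$, define
$$
Df=-\frac1\rho\,\frac{\partial f}{\partial\rho},\qquad
Q_tf=D^2f+\omega_t\,Df,
$$
where $\omega_0=0$ and
$$
\omega_t(\rho)=\frac{t\coth(t\rho)}{\rho}-\frac1{\rho^2}
=\sum_{j=1}^\infty\frac{2t^2}{t^2\rho^2+\pi^2j^2}.
$$
Since $Df(\rho)=-\int_0^1f''(s\rho)\,ds$, the function $Df$ is smooth also at
the origin, and $D$ is continuous on the space of radial Schwartz functions. The
weight $\omega_t(\rho)$ is jointly continuous, increasing in $t$ and
non-increasing in $\rho\ge0$. It tends to infinity uniformly on bounded sets as
$t\to\infty$.

If $t>0$ and $f=P(\cosh t\rho)$, then
\begin{equation}\tag{4.1}
-P'(\cosh t\rho)=\frac{\rho}{t\sinh t\rho}\,Df,\qquad
P''(\cosh t\rho)=\Big(\frac{\rho}{t\sinh t\rho}\Big)^2\,Q_tf .
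\end{equation}
Thus $Q_tf\ge0$ expresses convexity in $\cosh t\rho$, while $Q_0f\ge0$ expresses
convexity in $\rho^2$.

\vskip4mm
{\bf Definition 4.1.} For $t\ge0$ and $0\le\kappa\le1$, the class
$\K(t,\kappa)$ consists of the non-negative radial Schwartz functions $f$ such
that
$$
Df\ge0,\qquad Q_tf\ge0,\qquad f\,Q_tf\ge\kappa\,(Df)^2 .
$$
We write $\K=\K(0,0)$.

\vskip4mm
These classes are closed in the Schwartz space, and each of them contains all
the Gaussians $\varphi_\ep$.

\vskip4mm
{\bf Lemma 4.2.} {\sl $a)$ If $p,q\in\K(t,\kappa)$, then $p*q\in\K(t,\kappa)$.

$b)$ If $q\not\equiv0$ is a radial non-increasing Schwartz function, then
$D(\varphi_\ep*q)>0$ everywhere. If in addition $q\in\K(t,0)$ with $t>0$, then
$Q_t(\varphi_\ep*q)>0$ everywhere.}

\vskip4mm
The identities (4.3) below are forms of the classical dimension shift for radial
convolution on hyperbolic spaces, and part $a)$ is in the spirit of the
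Davenport--P\'olya theorem on log-convex sequences [D-P]. The proof does not use
either fact.

\vskip2mm
{\bf Proof.} Since $\K(0,\kappa)=\bigcap_{t>0}\K(t,\kappa)$, we may assume that
$t>0$, and then, by scaling, that $t=1$.

{\it Step 1: Identities on the line.} Let $d=1$. Write $p(x)=P(\cosh x)$,
$q(x)=R(\cosh x)$ and $(p*q)(x)=H(\cosh x)$. For $z\ge1$ and $j=0,1,2$, put
$$
\Phi_j(x,z)=\int_{-\infty}^\infty
P^{(j)}(z\cosh y)\,R^{(j)}\big(z\cosh(x-y)\big)\,dy,
$$
so that $H(\cosh x)=\Phi_0(x,1)$. As $p$ and $q$ are even Schwartz functions,
$P$ and $R$ are smooth on $[1,\infty)$, and $v^jP^{(j)}(v)$, $v^jR^{(j)}(v)$ are
$O((1+\log v)^{-N})$ for all $j$ and $N$. This justifies the differentiations
and integrations by parts below, and shows that there are no boundary terms at
$z=\infty$.

Abbreviate $c_1=\cosh y$ and $c_2=\cosh(x-y)$, and omit the arguments $zc_1$ of
$P$ and $zc_2$ of $R$. Then
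$$
\partial_z\Phi_j=\int c_1P^{(j+1)}R^{(j)}\,dy+\int P^{(j)}\,c_2R^{(j+1)}\,dy .
$$
Both terms are convolutions in $x$. We differentiate the first through the
factor $R^{(j)}$ and the second through the factor $P^{(j)}$. Since
$\cosh y\,\sinh(x-y)+\sinh y\,\cosh(x-y)=\sinh x$, the result is
$\partial_x\partial_z\Phi_j=z\sinh x\,\Phi_{j+1}$. Hence
\begin{equation}\tag{4.2}
-\frac1{\sinh x}\,\partial_x\Phi_j(x,z)
=\int_z^\infty\zeta\,\Phi_{j+1}(x,\zeta)\,d\zeta .
\end{equation}
Applying (4.2) once and twice, we obtain, at the point $\cosh x$,
\begin{equation}\tag{4.3}
-H'=\int_1^\infty z\,\Phi_1\,dz,\qquad
H''=\int_1^\infty\frac{z(z^2-1)}2\,\Phi_2\,dz .
\end{equation}
By continuity, these identities hold at $x=0$ as well.

It follows that $H'\le0$ and $H''\ge0$ in part $a)$. If $p$ is Gaussian, then
$P'<0$ and $P''>0$ everywhere, by (4.1). If $q\not\equiv0$, then neither $R'$
nor $R''$ vanishes identically. So (4.3) also proves $b)$ on the line.

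{\it Step 2: The quadratic inequality on the line.} Put
$$
A=c_1^2P''R+2c_1c_2P'R'+c_2^2PR'',\qquad
B=-c_1P''R'-c_2P'R'',\qquad C=P''R''.
$$
These non-negative functions are the integrands of $\partial_z^2\Phi_0$,
$-\partial_z\Phi_1$ and $\Phi_2$. Integrating by parts in $z$, we get
$$
H=\iint(z-1)\,A,\qquad -H'=\iint\frac{z^2-1}2\,B,\qquad
H''=\iint\frac{z(z^2-1)}2\,C,
$$
with integration over $y\in\R$ and $z>1$. By assumption,
$PP''\ge\kappa P'^2$, $RR''\ge\kappa R'^2$ and $P'R'\ge0$. Since $\kappa\le1$,
$$
AC\ \ge\ \kappa\,(c_1P''R')^2+2c_1c_2P'R'P''R''+\kappa\,(c_2P'R'')^2
\ \ge\ \kappa B^2 .
$$
The weights satisfy $(z-1)\,\frac{z(z^2-1)}2\ge(\frac{z^2-1}2)^2$, because
$z\ge\frac{z+1}2$. The Cauchy--Schwarz inequality now gives
$HH''\ge\kappa H'^2$. By (4.1), this proves $a)$ for $d=1$.

{\it Step 3: Higher dimensions.} For $\eta\in\R^{d-1}$, let
$p_\eta(s)=p(s,\eta)$, $s\in\R$. Then $D^jp_\eta(s)=(D^jp)(s,\eta)$. As
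$\omega_t$ is non-increasing in $\rho$, we have
$Q_tp_\eta(s)\ge(Q_tp)(s,\eta)$. Thus $p_\eta$ belongs to the one-dimensional
class $\K(t,\kappa)$, and so does $q_\eta$. The radial profile of $p*q$ is
$$
(p*q)(s,0)=\int_{\R^{d-1}}(p_\eta*q_\eta)(s)\,d\eta .
$$
The operators $D$ and $Q_t$ pass under this integral. Hence $a)$ follows from
the one-dimensional case and the Cauchy--Schwarz inequality. Part $b)$ follows
too, since $q_\eta\not\equiv0$ on an open set of $\eta$. \qed

\vskip4mm
We also need to take powers. For $\delta>0$, let $\chi_\delta(y)=ye^{-\delta/y}$
for $y>0$, and $\chi_\delta(y)=0$ for $y\le0$. This function is convex and
non-decreasing, all its positive powers are $C^\infty$, and
$\chi_\delta(y)\uparrow y_+$ uniformly as $\delta\downarrow0$.

\vskip4mm
{\bf Lemma 4.3.} {\sl $a)$ Let $G$ be a smooth radial function with $DG\ge0$ and
$Q_tG\ge0$ on the set $\{G>0\}$. Assume that this set is bounded or that $G$ is
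a Schwartz function. Then $\chi_\delta(G)^m\in\K(t,1-\frac1m)$ for all $m\ge1$.

$b)$ Let $1<r\le2$ and $h=\varphi_\ep*f$, where $f\ge0$ is integrable, non-zero
and compactly supported. Then $h^{r-1}$ is a Schwartz function. If
$h\in\K(t,2-r)$, then $h^{r-1}\in\K(t,0)$.}

\vskip4mm
{\bf Proof.} We use the chain rule
$Q_t\,\chi(G)=\chi'(G)\,Q_tG+\chi''(G)\,(DG)^2$. In $a)$, it shows that
$u=\chi_\delta(G)$ satisfies $Q_tu\ge0$, and that, where $u>0$,
$$
u^m\,Q_t(u^m)\ \ge\ m(m-1)\,u^{2m-2}(Du)^2=\Big(1-\frac1m\Big)\big(D(u^m)\big)^2 .
$$
Where $u=0$, all derivatives of the Schwartz function $u^m$ vanish.

In $b)$, the function $h$ is positive, has Gaussian decay, and satisfies
$|\partial^\alpha h|\le C_\alpha(1+|x|)^{|\alpha|}h$. So $h^{r-1}$ is a Schwartz
function. The last claim follows from
$$
Q_t(h^{r-1})=(r-1)\,h^{r-3}\big(h\,Q_th-(2-r)(Dh)^2\big). \qquad\qed
$$

\section{{\bf Convexity of Extremal Functions}}

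\noindent
In this and the next two sections, $1<r\le2$ and $m=\frac1{r-1}$. Thus $m\ge1$
and $1-\frac1m=2-r$. Given the weights in (2.5), introduce the norms
$$
\|f\|_{(k)}=(1-\lambda_k)\,\|f\|_1+
\lambda_k\big(\lambda_kV(\beta)\big)^{a/\beta}\,\|f\|_r .
$$
They match the right-hand side of (3.1), and $\|p_k\|_{(k)}=1$. For $\ep>0$,
consider
\begin{equation}\tag{5.1}
A_\ep=\sup\big\{\|\varphi_\ep*f_1*\dots*f_n\|_r:\ f_k\ge0,\
\|f_k\|_{(k)}\le1\big\}.
\end{equation}
Clearly $0<A_\ep<\infty$.

\vskip4mm
{\bf Proposition 5.1.} {\sl The supremum in $(5.1)$ is attained at functions
$f_1,\dots,f_n$, each of which is an increasing limit of functions from $\K$,
and for which
$$
g=(\varphi_\ep*f_1*\dots*f_n)^{r-1}\in\K .
$$}

The first two steps of the proof are close to the arguments of [J-L-P-P] for
identically distributed summands.

\vskip2mm
{\bf Proof.} {\it Step 1: Existence.} By rearrangement, there is a maximizing
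sequence of radial non-increasing functions. They are bounded in $L^1$ and in
$L^r$, hence dominated by $C\min\{|x|^{-d},|x|^{-d/r}\}$. This majorant belongs
to $L^q$ for $1<q<r$, in particular for $q=\sigma_k'$. By Helly's selection
theorem and dominated convergence, along a subsequence the $k$-th function
converges to some $f_k$ almost everywhere and in $L^{\sigma_k'}$. By Fatou's
lemma and (2.6), $(f_1,\dots,f_n)$ is a maximizer. Necessarily
$\|f_k\|_{(k)}=1$.

{\it Step 2: The Euler--Lagrange equations.} Let
$h=\varphi_\ep*f_1*\dots*f_n$ and $g=h^{r-1}$, so that
$\|g\|_\beta=A_\ep^{r-1}$. Let $q_k$ be the convolution of $g$ with all the
$f_j$, $j\ne k$, and put $G_k=\varphi_\ep*q_k$. All these functions are radial
and non-increasing. By H\"older's inequality and (5.1),
$$
\int fG_k\le A_\ep^r\,\|f\|_{(k)}\qquad (f\ge0),
$$
with equality for $f=f_k$. Take $f=f_k+s1_E$, where $E$ has finite measure, and
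let $s\downarrow0$. This gives
$$
G_k\le\mu_k+\nu_kf_k^{r-1}\quad\text{a.e.},
$$
where $\mu_k=A_\ep^r(1-\lambda_k)$ and
$\nu_k=A_\ep^r\lambda_k(\lambda_kV(\beta))^{a/\beta}\|f_k\|_r^{1-r}$ are
positive. The two sides have the same integral against $f_k$, so they are equal
a.e.\ on $\{f_k>0\}$. Therefore
\begin{equation}\tag{5.2}
f_k=\nu_k^{-m}\,(G_k-\mu_k)_+^m .
\end{equation}
As a convolution of functions from $L^\beta$ and $L^r$, $G_k$ is continuous and
vanishes at infinity. Hence $E_k=\{G_k\ge\mu_k\}$ is a compact ball, and it
supports $f_k$. By Lemma 4.3\,$b)$, the functions $g$, $q_k$ and $G_k$ are
Schwartz functions. By Lemma 4.2\,$b)$, $DG_k>0$ everywhere.

{\it Step 3: Moving $t$ to zero.} Consider the closed set
$$
T=\{t\ge0:\ Q_tG_k\ge0\ \text{on}\ E_k\ \text{for all}\ k\}.
$$
It contains all large $t$, since $DG_k$ is bounded away from zero on $E_k$ and
$\omega_t\to\infty$ uniformly there. Let $t=\min T$. By Lemma 4.3\,$a)$,
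$$
f_{k,\delta}=\nu_k^{-m}\,\chi_\delta(G_k-\mu_k)^m\in\K(t,2-r).
$$
These functions are supported on $E_k$, and by (5.2) they increase uniformly to
$f_k$ as $\delta\downarrow0$. So their convolutions with a fixed Schwartz
function converge in the Schwartz space. Lemma 4.2\,$a)$ therefore gives
$h\in\K(t,2-r)$. Then $g\in\K(t,0)$ by Lemma 4.3\,$b)$, and a second application
of Lemma 4.2\,$a)$ gives $q_k\in\K(t,0)$.

Suppose that $t>0$. By Lemma 4.2\,$b)$, $Q_tG_k>0$ everywhere, for all $k$.
Since the sets $E_k$ are compact, these strict inequalities persist on $E_k$
when $t$ is slightly decreased. This contradicts the choice of $t$. Hence $t=0$,
so that $g$ and all the $f_{k,\delta}$ belong to $\K$. \qed

\section{{\bf Proof of Theorem 1.2}}

\noindent
With $F$ as in (2.4), put
$$
C_*=U(\beta)^{-a/\beta}\prod_{k=1}^n
\Big(\frac{U(\sigma_k)}{V(\sigma_k)}\Big)^{a/\sigma_k}
=\Big(U(\beta)\,\exp\sum_{k=1}^n\lambda_kF(\sigma_k)\Big)^{-a/\beta}.
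$$

\vskip2mm
{\bf Lemma 6.1.} {\sl If $g,f_1,\dots,f_n\in\K$ and $\|f_k\|_{(k)}\le1$ for all
$k$, then
\begin{equation}\tag{6.1}
\int g\,(f_1*\dots*f_n)\ \le\ C_*\,\|g\|_\beta .
\end{equation}}

{\bf Proof.} We may assume that none of the functions is zero. Put
$b_k=(\lambda_kV(\sigma_k))^{-a/\sigma_k}$. The integral in (6.1) equals
$\int f_1G$, where $G=g*f_2*\dots*f_n$ belongs to $\K$ by Lemma 4.2. In
particular, $G$ is convex in $|x|^2$. Apply (3.1) with $\sigma=\sigma_1$,
$s=\lambda=\lambda_1$ and $M=b_1\|G\|_{\sigma_1}$. We get
$$
\int f_1G\ \le\ b_1\,\|G\|_{\sigma_1}.
$$
Let $\tilde f_1$ be the positive multiple of $\chi_\delta(G)^{\sigma_1-1}$ with
$\|\tilde f_1\|_{\sigma_1'}=b_1$. Since $\sigma_1-1\ge1$, it belongs to $\K$ by
Lemma 4.3\,$a)$. Also, $\int\tilde f_1G\to b_1\|G\|_{\sigma_1}$ as $\delta\to0$.
Thus $f_1$ may be replaced with $\tilde f_1$, at the cost of an arbitrarily
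small decrease of the integral in (6.1).

All the functions are still in $\K$, so we can treat $f_2,\dots,f_n$ in the same
way, one after another. We arrive at functions with
$\|\tilde f_k\|_{\sigma_k'}=b_k$. For them, (6.1) follows from H\"older's
inequality and (2.6). \qed

\vskip4mm
{\bf Proof of Theorem 1.2.} Take $g$ and $f_k$ from Proposition 5.1. Apply Lemma
6.1 to $g*\varphi_\ep\in\K$ and to the functions from $\K$ that increase to
$f_k$. By monotone convergence,
$$
A_\ep^r=\int(g*\varphi_\ep)\,(f_1*\dots*f_n)\le C_*\|g\|_\beta=C_*A_\ep^{r-1}.
$$
Hence $\|\varphi_\ep*p_1*\dots*p_n\|_r\le A_\ep\le C_*$. Letting $\ep\to0$ and
using the convexity of $F$, we obtain
$$
N_r(S_n)\ \ge\ U(\beta)\,\exp\sum_{k=1}^n\lambda_kF(\beta/\lambda_k)
\ \ge\ U(\beta)\,e^{F(n\beta)} .
$$
Since $\sum N_r(X_k)=V(\beta)$ and $e^{-F(n\beta)}=c_{r_n,d}$, this is Theorem
1.2. As $F>0$, Theorem 1.1 follows for $1<r\le2$. \qed

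\section{{\bf Monotonicity. Proof of Theorem 1.3}}

\noindent
We use the normalized Bessel functions
$$
\J_\nu(z)=\Gamma(\nu+1)\,(2/z)^\nu J_\nu(z),
$$
and refer to [W] for their standard properties. The characteristic function of
$Y_r$ is $\J_{a+m}(\sqrt{d+2\beta}\,|\xi|)$. Gegenbauer's product formula states
that $\J_\nu(x)\J_\nu(y)=\E\,\J_\nu(\sqrt{x^2+y^2+2xy\theta})$ for a certain
symmetric random variable $\theta$ in $[-1,1]$. Thus, for independent copies
$X_k$ of $Y_r$,
\begin{equation}\tag{7.1}
\sqrt{\lambda_1}\,X_1+\sqrt{\lambda_2}\,X_2\ \overset{d}{=}\
\big(\lambda_1+\lambda_2+2\theta\sqrt{\lambda_1\lambda_2}\,\big)^{1/2}\,Y_r,
\end{equation}
with $\theta$ independent of $Y_r$. Comparisons of this type for convex
functions of $|x|^2$ are familiar from Khinchin inequalities for spherical
vectors, cf.\ [Ba-C]. The new point is that they can be applied to a power of
the density of the sum itself.

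\vskip4mm
{\bf Proof of Theorem 1.3.} Let $\lambda_k\ge0$ with $\sum\lambda_k=1$. Let $h$
be the density of $\sum\sqrt{\lambda_k}X_k$, and put $g=h^{r-1}$. Each non-zero
summand has a density $p_k=c_k(R_k^2-|x|^2)_+^m$. By Lemma 4.3\,$a)$,
$$
p_{k,\delta}=c_k\,\chi_\delta(R_k^2-|x|^2)^m\in\K(0,2-r).
$$
By Lemmas 4.2 and 4.3, the functions
$g_\delta=(\varphi_\delta*p_{1,\delta}*p_{2,\delta}*\cdots)^{r-1}$ and
$g_\delta*p_{3,\delta}*p_{4,\delta}*\cdots$ belong to $\K$ (factors with
$\lambda_k=0$ are omitted). Letting $\delta\to0$, we see that
$$
G(x)=\E\,g\Big(x+\sum_{k\ge3}\sqrt{\lambda_k}\,X_k\Big)
$$
is convex in $|x|^2$. By (7.1) and the symmetry of $\theta$, for fixed
$\lambda_1+\lambda_2$ the expectation
$\E\,G(\sqrt{\lambda_1}X_1+\sqrt{\lambda_2}X_2)$, with this fixed $G$, is a
non-decreasing function of $\lambda_1\lambda_2$.

Now move $\lambda_1$ and $\lambda_2$ towards each other, keeping their sum, and
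let $\tilde h$ be the density of the new sum. Then
$$
\|h\|_r^r=\int gh\ \le\ \int g\tilde h\ \le\ \|h\|_r^{r-1}\,\|\tilde h\|_r,
$$
so $N_r$ does not increase. The same holds for any pair of weights. Finitely
many such moves transform $(\frac1n,\dots,\frac1n,0)$ into
$(\frac1{n+1},\dots,\frac1{n+1})$. \qed

\section{{\bf Characteristic Functions (the case $2<r\le\infty$)}}

\noindent
Now let $1\le\beta<2$ and $a\ge10$. We follow the scheme of Ball [Ba], in which
H\"older's inequality reduces the problem to integrals of powers of a single
characteristic function. Here these integrals have to be bounded for arbitrary
radial non-increasing densities. Let $j_\nu$ be the first positive zero of
$J_\nu$, and put
$$
W=\frac a2+3,\qquad \eta=\Big(1-\frac Wa\Big)e^{-W/2},\qquad
\gamma=\Big(\frac{4\pi}{V(1)}\Big)^a=\frac{2^a\,\Gamma(a+1)}{(a+1)^a}.
$$

\vskip2mm
{\bf Lemma 8.1.} {\sl For $a\ge10$,
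$$
\sup_{z\ge j_a}|\J_a(z)|\le\eta,\qquad
\pi^a\gamma\le\int_{|\xi|^2\le W}e^{-|\xi|^2}\,d\xi .
$$}

{\bf Proof.} We use Stirling's bound $\Theta(a)^2\le2\pi a\,e^{1/(6a)}\le6.4\,a$,
Landau's bound $|J_\nu(z)|\le0.675\,\nu^{-1/3}$ ([La]), and the inequality
$j_\nu>\nu+1.85\,\nu^{1/3}$ ([Q-W]). The last two hold for all $\nu,z>0$.

Since $\J_a'(z)=-z\J_{a+1}(z)/(2a+2)$, the supremum is attained at a point
$z\ge j_{a+1}>a+5$. As $(1+5/a)^a\ge1.5^{10}>57.6$, it is at most
$$
\Theta(a)\,(2/e)^a\,(1+5/a)^{-a}\cdot0.675\,a^{-1/3}
\ \le\ 0.03\,a^{1/6}(2/e)^a\ \le\ 0.03\,e^{-a/4}.
$$
The last step uses $\frac16\log a\le(\frac34-\log2)\,a$ for $a\ge10$. On the
other hand, $\eta\ge\frac15\,e^{-3/2}e^{-a/4}>0.04\,e^{-a/4}$.

For the second claim, we keep three terms of the series
$$
\pi^{-a}\int_{|\xi|^2\le W}e^{-|\xi|^2}d\xi
=e^{-W}\sum_{j=0}^\infty\frac{W^{a+j}}{\Gamma(a+j+1)}
\ \ge\ \frac74\,\frac{e^{-W}W^a}{\Gamma(a+1)} .
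$$
The ratio of the last expression to $\gamma$ equals
$$
\frac74\,e^{-3}\Big(1+\frac6a\Big)^a\Big(1+\frac1a\Big)^a\,
\frac{(e^{3/2}/4)^a}{\Theta(a)^2}\ \ge\ \frac74\cdot14\cdot\frac{0.3}{6.4}\ >\ 1 .
$$
Here we used $e^{-3}\cdot1.6^{10}\cdot1.1^{10}>14$ and
$(e^{3/2}/4)^a\ge e\,a\log(e^{3/2}/4)>0.3\,a$. \qed

\vskip4mm
{\bf Proposition 8.2.} {\sl Let $d\ge20$ and $2<r\le\infty$. Let $X$ have a
radial non-increasing density $p$ and characteristic function $f$. If
$N_r(X)=N_r(Y_r)$, then
$$
\int_{\R^d}|f(\xi)|^q\,d\xi\ \le\ \int_{\R^d}e^{-q|\xi|^2/2}\,d\xi
=\Big(\frac{2\pi}q\Big)^a\qquad\text{for all}\ q\ge2 .
$$}

{\bf Proof.} {\it Step 1: A convex majorant.} Put $b=4a(a+1)$. We claim that
\begin{equation}\tag{8.1}
\J_{a-1}(z)\le(1-z^2/b)_+^{a+1},\qquad 0\le z\le j_a .
\end{equation}
We have $\J_{a-1}(z)=\prod_i(1-z^2/z_i^2)$, where $z_i$ are the positive zeros
of $J_{a-1}$. The Rayleigh sums $s_k=\sum_iz_i^{-2k}$ form a log-convex sequence
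with $s_1=(a+1)/b$ and $s_2=(a+1)/b^2$. Hence $s_k\ge(a+1)/b^k$ for all $k\ge1$.
In particular $j_{a-1}^2\le b$, and the expansion
$-\log\J_{a-1}(z)=\sum_ks_kz^{2k}/k$ gives (8.1) for $z<j_{a-1}$. On
$[j_{a-1},j_a]$, the left-hand side of (8.1) is non-positive.

Fix $\xi\ne0$, and let
$$
w=\min\{|\xi|^2,W\},\qquad G(x)=(1-w|x|^2/b)_+^{a+1}.
$$
The characteristic function of the uniform distribution on the ball $|x|\le R$
is $\J_a(R|\xi|)$, which is also the average of $\J_{a-1}(|\xi||x|)$ over this
ball. If $R|\xi|\le j_a$, it is non-negative and, by (8.1), at most the average
of $G$. Otherwise its modulus is at most $\eta$, by Lemma 8.1. Since $p$ is a
mixture of such uniform densities,
\begin{equation}\tag{8.2}
|f(\xi)|\le\int p\,\max\{G,\eta\}.
\end{equation}

{\it Step 2: A pointwise bound.} We apply Lemma 3.1 with $s=1$,
$\sigma=2a/w>2$ and $M=e^{-w/2}$. With $\tau=\sigma(a+1)$, we have
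$G^\sigma=(1-|x|^2/(2\tau))_+^\tau$, so
$$
\int(G/M)^\sigma=(2\pi e)^a\,\frac{\tau^a\,\Gamma(\tau+1)}{\Gamma(\tau+a+1)} .
$$
Recall that $(\log\Gamma)'(x+1)\ge\log(x+\frac12)$, and that
$\log(1+\alpha x)\ge\alpha\log(1+x)$ for $0\le\alpha\le1$, $x\ge0$. Therefore
\begin{align*}
\log\frac{\Gamma(\tau+a+1)}{\tau^a\,\Gamma(\tau+1)}
&\ \ge\ \int_0^a\log\Big(1+\frac{y+1/2}{\tau}\Big)dy\\
&\ \ge\ \log\Big(1+\frac a\sigma\Big)\int_0^a\frac{y+1/2}{a(a+1)}\,dy
\ =\ \frac12\log\Big(1+\frac a\sigma\Big).
\end{align*}
By (2.2)--(2.3), $\int(G/M)^\sigma\le V(\sigma)^a$, which is the hypothesis of
Lemma 3.1. Moreover, $\lambda=\beta/\sigma\le w/a$, so $(1-\lambda)M\ge\eta$.
Since $\|p\|_r=V(\beta)^{-a/\beta}$, (8.2) and (3.1) yield
\begin{equation}\tag{8.3}
|f(\xi)|\le\exp\big(-\tfrac12\min\{|\xi|^2,W\}\big).
\end{equation}

{\it Step 3: Integration.} We have $N_2(X)\ge N_r(X)=V(\beta)\ge V(1)$. By
Plancherel's theorem and Lemma 8.1,
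\begin{equation}\tag{8.4}
\int|f|^2=(2\pi)^{2a}N_2(X)^{-a}\le\pi^a\gamma
\le\int_{|\xi|^2\le W}e^{-|\xi|^2}d\xi .
\end{equation}
Let $y=e^{-W/2}$. The function $u^q-y^{q-2}u^2$ is non-positive for
$0\le u\le y$ and non-decreasing for $u\ge y$. Hence, by (8.3),
$$
\int\big(|f|^q-y^{q-2}|f|^2\big)\ \le\
\int_{|\xi|^2\le W}\big(e^{-q|\xi|^2/2}-y^{q-2}e^{-|\xi|^2}\big)\,d\xi .
$$
It remains to add (8.4) multiplied by $y^{q-2}$. \qed

\vskip4mm
{\bf Proof of Theorem 1.1 for $r>2$.} Assume (2.5). By rearrangement, we may
take the $p_k$ radial and non-increasing. We have to show that
$N_r(S_n)\ge U(\beta)$.

Suppose first that $\sigma_k\ge2$ for all $k$. Let $f_k$ be the characteristic
function of $X_k$. Proposition 8.2, applied to $X_k/\sqrt{\lambda_k}$, gives
$$
\int|f_k|^{\sigma_k}\le\lambda_k^{-a}\,(2\pi/\sigma_k)^a=(2\pi/\beta)^a .
$$
By H\"older's inequality, $\int|f_1\cdots f_n|^\beta\le(2\pi/\beta)^a$, which is
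the value of the corresponding integral for $Z$. The sharp Hausdorff--Young
inequality [Be] states that, for $1\le\beta\le2$, the ratio
$\|u\|_r/\|\hat u\|_\beta$ is maximized by Gaussian functions. Hence
$\|p_1*\dots*p_n\|_r\le\|\varphi_1\|_r$, as required.

Suppose now that, say, $\sigma_1<2$. Then $\lambda_1>1/2$. Since
$\sigma_k'\le r$, we have $N_{\sigma_k'}(X_k)\ge N_r(X_k)\ge\lambda_kV(1)$, and
(2.6) gives
$$
N_r(S_n)\ \ge\ U(\beta)\,V(1)\,\prod_{k=1}^nU(\sigma_k)^{-\lambda_k}.
$$
Here $U(\sigma_1)\le U(2)=4\pi$ and $U(\sigma_k)\le2\pi e$ for all $k$, so
$\prod U(\sigma_k)^{\lambda_k}\le2\pi\sqrt{2e}$. Finally, $1+a\le(e/2)^a$ for
$a\ge10$, and (2.2)--(2.3) give
$$
V(1)\ \ge\ 2\pi e\,(1+a)^{-1/(2a)}\ \ge\ 2\pi\sqrt{2e}.
$$
Thus $N_r(S_n)\ge U(\beta)$ in this case as well. \qed

\begin{thebibliography}{A-B-B-N}
\small

\bibitem[A-B-B-N]{ABBN} Artstein, S.; Ball, K. M.; Barthe, F.; Naor, A. Solution
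of Shannon's problem on the monotonicity of entropy. J. Amer. Math. Soc. 17
(2004), 975--982.

\bibitem[Ba-C]{BaC} Baernstein, A., II; Culverhouse, R. C. Majorization of
sequences, sharp vector Khinchin inequalities, and bisubharmonic functions.
Studia Math. 152 (2002), 231--248.

\bibitem[Ba]{Ba} Ball, K. Cube slicing in $\R^n$. Proc. Amer. Math. Soc. 97
(1986), 465--473.

\bibitem[Be]{Be} Beckner, W. Inequalities in Fourier analysis. Ann. of Math. 102
(1975), 159--182.

\bibitem[B-C1]{BC1} Bobkov, S. G.; Chistyakov, G. P. Bounds on the maximum of
the density for sums of independent random variables. J. Math. Sci. 199 (2014),
100--106.

\bibitem[B-C2]{BC2} Bobkov, S. G.; Chistyakov, G. P. Entropy power inequality
for the R\'enyi entropy. IEEE Trans. Inform. Theory 61 (2015), 708--714.

\bibitem[B-M1]{BM1} Bobkov, S. G.; Marsiglietti, A. Variants of the entropy
power inequality. IEEE Trans. Inform. Theory 63 (2017), 7747--7752.

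\bibitem[B-M2]{BM2} Bobkov, S. G.; Marsiglietti, A. Asymptotic behavior of
R\'enyi entropy in the central limit theorem. arXiv:1802.10212.

\bibitem[B-L]{BL} Brascamp, H. J.; Lieb, E. H. Best constants in Young's
inequality, its converse, and its generalization to more than three functions.
Adv. Math. 20 (1976), 151--173.

\bibitem[B-L-L]{BLL} Brascamp, H. J.; Lieb, E. H.; Luttinger, J. M. A general
rearrangement inequality for multiple integrals. J. Funct. Anal. 17 (1974),
227--237.

\bibitem[B-R-T]{BRT} Brazitikos, S.; Rapaport, M.; Tkocz, T. Hermite--Fisher
bounds and stability for min-entropy power inequalities. arXiv:2609.22065.

\bibitem[Br]{Br} Brzezinski, P. Volume estimates for sections of certain convex
bodies. Math. Nachr. 286 (2013), 1726--1743.

\bibitem[C-H-V]{CHV} Costa, J.; Hero, A.; Vignat, C. On solutions to
multivariate maximum $\alpha$-entropy problems. Lecture Notes in Comput. Sci.
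2683 (2003), 211--226.

\bibitem[D-P]{DP} Davenport, H.; P\'olya, G. On the product of two power series.
Canad. J. Math. 1 (1949), 1--5.

\bibitem[J-L-P-P]{JLPP} Jaye, B.; Livshyts, G. V.; Paouris, G.; Pivovarov, P.
Remarks on the R\'enyi entropy of a sum of IID random variables.
arXiv:1904.08038.

\bibitem[K-N]{KN} Karlin, S.; Novikoff, A. Generalized convex inequalities.
Pacific J. Math. 13 (1963), 1251--1279.

\bibitem[La]{La} Landau, L. J. Bessel functions: monotonicity and bounds.
J. London Math. Soc. 61 (2000), 197--215.

\bibitem[Li]{Li} Li, J. R\'enyi entropy power inequality and a reverse. Studia
Math. 242 (2018), 303--319.

\bibitem[L-Y-Z]{LYZ} Lutwak, E.; Yang, D.; Zhang, G. Moment-entropy inequalities
for a random vector. IEEE Trans. Inform. Theory 53 (2007), 1603--1607.

\bibitem[M-M-X]{MMX} Madiman, M.; Melbourne, J.; Xu, P. Rogozin's convolution
inequality for locally compact groups. arXiv:1705.00642.

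\bibitem[Q-W]{QW} Qu, C. K.; Wong, R. ``Best possible'' upper and lower bounds
for the zeros of the Bessel function $J_\nu(x)$. Trans. Amer. Math. Soc. 351
(1999), 2833--2859.

\bibitem[R-S]{RS} Ram, E.; Sason, I. On R\'enyi entropy power inequalities. IEEE
Trans. Inform. Theory 62 (2016), 6800--6815.

\bibitem[Ri]{Ri} Rioul, O. R\'enyi entropy power inequalities via normal
transport and rotation. Entropy 20 (2018), no. 9, 641.

\bibitem[W-M]{WM} Wang, L.; Madiman, M. Beyond the entropy power inequality, via
rearrangements. IEEE Trans. Inform. Theory 60 (2014), 5116--5137.

\bibitem[W]{W} Watson, G. N. A treatise on the theory of Bessel functions.
Second edition. Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
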